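\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, thmtools, thm-restate, enumitem, fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\declaretheorem[name=Theorem, style=plain, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, style=plain, sharenumber=theorem]{lemma}
\declaretheorem[name=Proposition, style=plain, sharenumber=theorem]{proposition}
\declaretheorem[name=Definition, style=definition, sharenumber=theorem]{definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\arabic*)}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the classification of torsion points on $y^{n} = x^{d} + 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
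For coprime $n, d \ge 2$, Arul determined all torsion points on the curve
$y^{n} = x^{d} + 1$. We give a short proof of his theorem, including its
exceptional cases. The proof uses no Jacobi sums, class groups or computer
calculations, and it does not assume the hyperelliptic cases due to Coleman and
to Grant and Shaulis. The main point is that when $n = p$ is prime, an element
of inertia at $p$ fixes the $p$-primary part of a torsion point and acts on the
remaining part as an automorphism of the curve of order $d$.
\end{abstract}

\maketitle

\section{Introduction and summary of the proof}

\begin{definition}
Fix coprime integers $n, d \ge 2$. Write $\cC = \cC_{n,d}$ for the smooth
projective curve over $\bC$ with affine equation
\[
y^{n} = x^{d} + 1.
\]
It has genus $g = (n-1)(d-1)/2$ and a single point $\infty$ at infinity. We
regard $\cC$ as a subvariety of its jacobian $\cJ = \cJ_{n,d}$ by means of
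$P \mapsto [P - \infty]$. A \emph{torsion point} of $\cC$ is a point of $\cC$
that has finite order in $\cJ$.
\end{definition}

When $g \ge 2$ there are only finitely many torsion points, by Raynaud's theorem
\cite{Ray83}. The problem is to list them.

\begin{definition}
Let $\zeta_{n}$ be the automorphism of $\cC$ that multiplies $y$ by
$e^{2\pi i/n}$, and let $\zeta_{d}$ be the one that multiplies $x$ by
$e^{2\pi i/d}$. They generate groups $Z_{n}$ and $Z_{d}$, whose product $Z$ is
cyclic of order $nd$. The group $Z$ fixes $\infty$ and acts compatibly on $\cJ$.
An element of $\cJ$ has \emph{exact order}
$(1-\zeta_{n})^{a}(1-\zeta_{d})^{b}$ if this endomorphism kills it, but ceases
to do so when a positive exponent is lowered by one.
\end{definition}

\begin{definition}
The \emph{cusps} of $\cC$ are $\infty$ and the points with $xy = 0$. These are
the points with nontrivial stabilizer in $Z$, and each is killed by $n$ or by
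$d$. A torsion point is \emph{exceptional} if it is not a cusp.
\end{definition}

The purpose of this paper is to give a simple proof of the following theorem
from \cite{Aru19}.

\begin{restatable}[Arul]{theorem}{MainTheorem}
\label{thm:main}
The exceptional torsion points of $\cC_{n,d}$, for coprime $n, d \ge 2$, are as
follows.
\begin{enumerate}
\item The elliptic curve $\cC_{2,3}$ has infinitely many.
\item On $\cC_{2,5}$ they form the $Z$-orbit of $(\sqrt[5]{4}, \sqrt{5})$. They
have exact order $(1-\zeta_{5})^{3}$ and are killed by $5$.
\item On $\cC_{4,3}$ they form the $Z$-orbit of $(2, \sqrt{3})$. They have exact
order $(1-\zeta_{4})(1-\zeta_{3})^{2}$ and are killed by $12$.
\item On $\cC_{3,2}$, $\cC_{5,2}$ and $\cC_{3,4}$ they are obtained from the
previous cases through the isomorphism $\cC_{n,d} \to \cC_{d,n}$,
$(x,y) \mapsto (e^{\pi i/n} y, e^{\pi i/d} x)$.
\item For every other pair $(n,d)$ there are none.
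\end{enumerate}
\end{restatable}

Coleman \cite{Col86} settled the case $(2,5)$, which was also treated by Boxall
and Grant \cite{BG00}. Grant and Shaulis \cite{GS04} settled the cases $(2,q)$
with $q \ge 7$ prime. For Fermat curves and their other quotients, see
\cite{Col86, Col89, CTT98}.

Arul's proof takes the theorems of Coleman and Grant--Shaulis as input. For
distinct odd primes $p$ and $q$, he computes torsion fields of $\cJ_{p,q}$ from
congruences for Jacobi sums. He bounds their degrees from below using the
relation between cyclotomic units and class groups and a theorem of Kurihara,
and he compares these bounds with the total Weierstrass weight of the curve.
Four torsion fields and six further curves are handled by computer.

We replace these steps with one observation. Let $n = p$ be prime and $d \ge 3$.
Write a torsion point as $P = A + B$, where $A$ has $p$-power order and $B$ has
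order prime to $p$. The curve is a twist, by $Z_{d}$, of a curve with good
reduction at $p$, and this makes $A + \zeta_{d}^{\pm 1} B$ Galois conjugates of
$P$. Thus all four terms of
\[
(A + \zeta_{d} B) + (\zeta_{d} A + B) = P + \zeta_{d} P
\]
lie on the curve. If $g \ge 2$ and $P$ is exceptional, the divisor on the right
does not move, so $A = 0$ or $\zeta_{d} B = B$ (Proposition~\ref{prop:key}).
This alternative and a crude bound on the order of $P$ reduce the theorem to a
few calculations by hand.

Several ingredients come from earlier work. We follow \cite{Aru19} in turning
relations among Galois conjugates into maps of small degree, in constructing
homotheties by means of complex conjugation, and in passing to quotients to
shrink $n$ and $d$. Proposition~\ref{prop:order} is a weak form of Arul's bound
on the order. Its proof is Ribet's argument with almost rational points
\cite{RK03}, which develops an idea of Lang \cite{Lan65}. Equation
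\eqref{eq:v} is the description of points of order $d$ found in
\cite{Aru19, BZ19, BZ24}. The action of inertia through automorphisms under
potentially good reduction is classical \cite{ST68}, and Arul uses ramification
at a bad prime to show that a certain torsion field is nontrivial. What appears
to be new is the use of this action in the four-term relation above.

Besides standard facts about curves, cyclotomic fields and the Weil pairing, we
need one result. If a curve over a number field has good reduction at a prime
above $p$, then so does its jacobian, and the inertia group at that prime fixes
all torsion of order prime to $p$ \cite[Theorem 1]{ST68}.

\section{Geometric tools}

The isomorphism $\cC_{n,d} \simeq \cC_{d,n}$ in Theorem~\ref{thm:main}(4) exists
for every pair $(n,d)$, and it respects $\infty$, the cusps, $\zeta_{n}$ and
$\zeta_{d}$. We may therefore exchange the roles of $n$ and $d$ in any result
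below. Unless we speak of divisors, sums of points are taken in $\cJ$.

\subsection{Functions and differentials}

The functions regular away from $\infty$ have a basis consisting of the
monomials $x^{a} y^{b}$ with $a \ge 0$ and $0 \le b < n$. Their pole orders
$na + db$ are distinct. The differential $\omega = \mathrm{d}x / y^{n-1}$ has
divisor $(2g-2)\infty$, so a basis of the holomorphic differentials is
\begin{equation}
\label{eq:basis}
x^{a} y^{b} \omega, \qquad a, b \ge 0, \quad na + db \le 2g - 2 = nd - n - d - 1.
\end{equation}
At a point $P$ that is not a cusp, $x - x(P)$ is a local parameter.

\begin{lemma}
\label{lem:eigen}
A generator of $Z$ has $2g$ distinct eigenvalues on $H^{1}(\cC, \bC)$.
\end{lemma}

\begin{proof}
Label the characters of $Z = Z_{d} \times Z_{n}$ by pairs $(i,j)$ with
$0 \le i < d$ and $0 \le j < n$. The form $x^{a} y^{b} \omega$ in
\eqref{eq:basis} has character $(i,j) = (a+1, b+1)$, and $ni + dj < nd$. Its
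complex conjugate has character $(d-i, n-j)$, which satisfies the opposite
inequality. Hence the $2g$ characters occurring in $H^{1}(\cC, \bC)$ are
distinct.
\end{proof}

\begin{lemma}
\label{lem:residue}
Suppose that $P, Q \in \cC$ are distinct and that $kP = kQ$ for some $k \ge 1$.
Then no holomorphic differential vanishes to order exactly $k - 1$ at $P$.
\end{lemma}

\begin{proof}
Multiplying such a differential by a function with divisor $kQ - kP$ would give
a differential whose only pole is a simple pole at $P$. This contradicts the
residue theorem.
\end{proof}

\subsection{The kernel of \texorpdfstring{$1 - \zeta_{n}$}{1 - zeta}}

The fibers of $x$ are linearly equivalent to $n\infty$, so
\begin{equation}
\label{eq:norm}
1 + \zeta_{n} + \dots + \zeta_{n}^{n-1} = 0 \quad \text{on } \cJ.
\end{equation}

\begin{lemma}
\label{lem:kernel}
The group $\cJ[1-\zeta_{n}]$ is killed by $n$ and is generated by the cusps
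fixed by $\zeta_{n}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:norm}. Given $D \in \cJ[1-\zeta_{n}]$,
take the least $k$ for which the class $D + k\infty$ contains an effective
divisor. By minimality $h^{0}(D + k\infty) = 1$, so this divisor is unique, and
hence invariant under $\zeta_{n}$. It is therefore a sum of fibers of $x$ and
fixed points of $\zeta_{n}$. The fibers contribute $0$ in $\cJ$.
\end{proof}

\subsection{Divisors of degree two}

\begin{lemma}
\label{lem:rigid}
Suppose that $g \ge 2$, and let $P, P', Q, Q' \in \cC$.
\begin{enumerate}
\item If $Q + Q' = P + P'$ and $Q \notin \{P, P'\}$, then $2 \in \{n,d\}$ and
$P' = \zeta_{2} P = -P$.
\item If $P$ is not a cusp, $z \in Z$ does not have order $2$, and
$Q + Q' = P + zP$, then $Q \in \{P, zP\}$.
\item If $P$ is not a cusp, then $(1-\zeta_{n})(1-\zeta_{d}) P \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
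(1) The divisor $P + P'$ moves in a pencil, so $\cC$ is hyperelliptic and the
hyperelliptic involution takes $P$ to $P'$. If $n, d \ge 3$, then
$2g - 2 \ge \max\{n,d\}$, so $\omega$, $x\omega$ and $y\omega$ are holomorphic.
The canonical map is then birational, which is impossible for a hyperelliptic
curve. Thus $2 \in \{n,d\}$ and the hyperelliptic involution is $\zeta_{2}$,
which acts as $-1$ by \eqref{eq:norm}.

(2) Otherwise (1) gives $zP = \zeta_{2} P$. Since $P$ has trivial stabilizer,
this forces $z = \zeta_{2}$.

(3) Otherwise $\zeta_{n} P + \zeta_{d} P = P + \zeta_{n} \zeta_{d} P$, contrary
to (2).
\end{proof}

\subsection{Points killed by \texorpdfstring{$d$}{d}}

\begin{lemma}
\label{lem:small}
Suppose that $g \ge 2$ and that $P = (x_{0}, y_{0}) \in \cC$ is not a cusp. Then
$dP = 0$ if and only if $(n,d) = (2,5)$ and $x_{0}^{5} = 4$. By symmetry,
$nP \ne 0$ unless $(n,d) = (5,2)$.
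\end{lemma}

\begin{proof}
Suppose that $dP = 0$. A function with divisor $dP - d\infty$ is, up to a
scalar, of the form $y - v(x)$ with $\deg v < d/n$. Its norm to $\bC(x)$ is, up
to sign, the monic polynomial $x^{d} + 1 - v^{n}$ of degree $d$, and this norm
vanishes only at $x_{0}$. Hence
\begin{equation}
\label{eq:v}
v^{n} = x^{d} + 1 - (x - x_{0})^{d}.
\end{equation}
Since $x_{0} \ne 0$, we have $\deg v = (d-1)/n > 0$. Differentiation gives
\begin{equation}
\label{eq:dv}
n v^{n-1} v' = d \left( x^{d-1} - (x - x_{0})^{d-1} \right).
\end{equation}
The right side has degree $d - 2$ and has the $d - 2$ distinct roots
$x_{0}/(1 - \eta)$, where $\eta^{d-1} = 1$ and $\eta \ne 1$. It follows that
$n = 2$ and that $v$ has $(d-1)/2$ distinct roots.

Let $\alpha$ be a root of $v$. Then $(\alpha - x_{0})^{d-1} = \alpha^{d-1}$ by
\eqref{eq:dv}, and substituting this into \eqref{eq:v} gives
$1 + x_{0} \alpha^{d-1} = 0$. Therefore
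\[
|\alpha| = |\alpha - x_{0}| = |x_{0}|^{-1/(d-1)}.
\]
Two circles with different centers meet in at most two points, so $d \le 5$.
As $g \ge 2$, we get $(n,d) = (2,5)$.

For this curve, put $w = \sqrt{5x_{0}}\,(x^{2} - x_{0} x + x_{0}^{2}/2)$.
Expanding gives
\[
x^{5} + 1 - (x - x_{0})^{5} = w^{2} + 1 - x_{0}^{5}/4.
\]
If $5P = 0$, then $(v - w)(v + w) = 1 - x_{0}^{5}/4$. The two factors are not
both constant, so $x_{0}^{5} = 4$. Conversely, if $x_{0}^{5} = 4$, then
$(y - w)(y + w) = (x - x_{0})^{5}$. Choose the sign of $w$ so that
$w(x_{0}) = y_{0}$. Then $y - w$ vanishes only at $P$, and its divisor is
$5P - 5\infty$.
\end{proof}

\section{Galois action on the torsion of \texorpdfstring{$\cJ_{n,d}$}{J}}

In this section we rescale $x$ and work with the model $x^{d} + y^{n} = 1$ over
$\bQ$. The rescaling preserves $\infty$ and commutes with $Z$, so
Propositions~\ref{prop:homothety} and~\ref{prop:twist} do not depend on the
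choice of model. For odd $d$ we take the rescaling to be $x \mapsto -x$, so that
the two models have the same Galois action.

\begin{definition}
Let $E = \bQ(\mu_{nd})$, and let $G_{E} \subseteq G_{\bQ}$ be the absolute Galois
groups of $E$ and $\bQ$. For a torsion element $P \in \cJ$ and a prime $\ell$,
write $P_{\ell}$ for the $\ell$-primary component of $P$.
\end{definition}

The group $G_{\bQ}$ permutes the torsion points of $\cC$. Its subgroup $G_{E}$
fixes every cusp and commutes with $Z$.

\subsection{Homotheties}

\begin{proposition}
\label{prop:homothety}
Suppose that $P \in \cC$ has finite order $M$. If $c$ is an integer prime to $M$
with $c \equiv 1 \pmod{nd}$, then $cP \in \cC$.
\end{proposition}

\begin{proof}
Choose $h \in G_{\bQ}$ that acts on $\mu_{Mnd}$ as the $c$th power map. Then
$h \in G_{E}$. Let $\rho$ be complex conjugation and let $\zeta$ generate $Z$,
so that $\rho \zeta \rho^{-1} = \zeta^{-1}$.

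Let $\ell$ be a prime. By Lemma~\ref{lem:eigen}, $\zeta$ has distinct
eigenvalues on the rational Tate module $V_{\ell} \cJ$. Since $h$ commutes with
$\zeta$, it acts as $F(\zeta)$ for some $F \in \bQ_{\ell}[T]$. Thus
$h' = \rho h \rho^{-1}$ acts as $F(\zeta^{-1})$. This is the adjoint of $h$ for
the Weil pairing, because $\zeta$ preserves that pairing. Hence
\[
\langle h' h a, b \rangle = \langle ha, hb \rangle
= \chi_{\ell}(h) \langle a, b \rangle \qquad (a, b \in V_{\ell} \cJ),
\]
where $\chi_{\ell}$ is the cyclotomic character. So $h'h$ acts on $V_{\ell} \cJ$
as the scalar $\chi_{\ell}(h)$ for every $\ell$, and $cP = h'hP \in \cC$.
\end{proof}

\subsection{Inertia at a prime exponent}

\begin{lemma}
\label{lem:unipotent}
Suppose that $n = p$ is prime, $h \in G_{E}$, and $A \in \cJ[p^{k}]$. Then
$h^{p^{r}} A = A$ for some $r \ge 0$.
\end{lemma}

\begin{proof}
The operator $h - 1$ commutes with $1 - \zeta_{p}$, and it kills
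$\cJ[1 - \zeta_{p}]$ by Lemma~\ref{lem:kernel}. It therefore maps
$\cJ[(1-\zeta_{p})^{i}]$ into $\cJ[(1-\zeta_{p})^{i-1}]$ for all $i \ge 1$.
Since $p$ divides $(1-\zeta_{p})^{p}$, it follows that $h - 1$ is nilpotent on
$\cJ[p^{k}]$. A unipotent automorphism of a finite abelian $p$-group has
$p$-power order.
\end{proof}

\begin{proposition}
\label{prop:twist}
Suppose that $n = p$ is prime and that $P \in \cC$ is a torsion point. Put
$A = P_{p}$ and $B = P - P_{p}$. Then $A + zB \in \cC$ for every $z \in Z_{d}$.
\end{proposition}

\begin{proof}
Let $\mathfrak{p}$ be a prime of $E$ above $p$, and let $I \subseteq G_{E}$ be
an inertia group at $\mathfrak{p}$. Put $\xi = e^{2\pi i/p}$. Since $p \nmid d$,
the element $\lambda = \xi - 1$ is a uniformizer at $\mathfrak{p}$. Consider the
curve over $E$ given by
\[
\cC' \colon \quad u^{d} = f(v) = \prod_{j=0}^{p-1}
\left( v - \frac{\xi^{j} - 1}{\xi - 1} \right).
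\]
The roots of $f$ are integral and reduce to $0, 1, \dots, p-1$ modulo
$\mathfrak{p}$. As these are distinct and $p \nmid d$, the curve $\cC'$ has good
reduction at $\mathfrak{p}$. (For a smooth chart at infinity, take integers $a,
b$ with $pa + db = -1$ and put $s = 1/v$, $t = u^{a} v^{b}$. The equation
becomes $t^{d} = s F(s)^{a}$, where $F(s) = s^{p} f(1/s)$ and $F(0) = 1$.) Hence
$I$ fixes the prime-to-$p$ torsion of the jacobian of $\cC'$.

Choose $\beta$ with $\beta^{d} = -\lambda^{p}$. The identity
$(1 + \lambda v)^{p} - 1 = \lambda^{p} f(v)$ shows that
\[
\varphi(u,v) = (\beta u, \, 1 + \lambda v)
\]
is an isomorphism from $\cC'$ to the curve $x^{d} + y^{p} = 1$. For $h \in I$,
let $z_{h} \in Z_{d}$ be the automorphism that multiplies $x$ by
$h(\beta)/\beta$. Then $h \circ \varphi = z_{h} \circ \varphi \circ h$ on
points, and hence on divisor classes. Since $h$ fixes $\varphi^{-1}(B)$, we
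obtain
\[
hB = z_{h} B \qquad (h \in I).
\]

The valuation of $\beta^{d}$ at $\mathfrak{p}$ is $p$, which is prime to $d$. So
$E(\beta)/E$ has degree $d$ and is totally ramified at $\mathfrak{p}$, and the
homomorphism $h \mapsto z_{h}$ maps $I$ onto $Z_{d}$. Choose $h \in I$ such that
$z_{h}$ generates $Z_{d}$. Replacing $h$ by $h^{p^{r}}$ preserves this property,
so by Lemma~\ref{lem:unipotent} we may also assume that $hA = A$. Then
$A + z_{h}^{j} B = h^{j} P \in \cC$ for all $j$.
\end{proof}

\section{Torsion points on \texorpdfstring{$\cC_{n,d}$}{C}}

\subsection{Two restrictions on an exceptional torsion point}

In this subsection, $g \ge 2$ and $P$ is an exceptional torsion point of $\cC$.

\begin{proposition}
\label{prop:order}
The order of $P$ divides $L = \lcm(6, nd)$.
\end{proposition}

\begin{proof}
Let $M$ be the order of $P$. By the Chinese remainder theorem, choose an integer
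$b$ such that $b \equiv 1 \pmod{L}$ and $Lb \equiv 2 \pmod{\ell}$ for each prime
$\ell$ dividing $M$ but not $L$. Every such $\ell$ is at least $5$, so $b$,
$1 + Lb$ and $1 - Lb$ are all prime to $M$. By Proposition~\ref{prop:homothety},
the points $(1 \pm Lb)P$ lie on $\cC$. Their sum is $2P$, so
Lemma~\ref{lem:rigid}(2) with $z = 1$ gives $(1 + Lb)P = P$. Hence $LP = 0$.
\end{proof}

\begin{proposition}
\label{prop:key}
Suppose that $\{n,d\} = \{p,m\}$, where $p$ is prime and $m \ge 3$. If
$P_{p} \ne 0$, then $\zeta_{m}$ fixes $P - P_{p}$.
\end{proposition}

\begin{proof}
We may assume that $(n,d) = (p,m)$. Put $A = P_{p}$ and $B = P - P_{p}$. By
Proposition~\ref{prop:twist}, both
\[
Q = A + \zeta_{m} B \qquad \text{and} \qquad Q' = \zeta_{m}(A + \zeta_{m}^{-1} B)
\]
lie on $\cC$. Since $Q + Q' = P + \zeta_{m} P$, Lemma~\ref{lem:rigid}(2) gives
$Q = P$ or $Q = \zeta_{m} P$. In the second case $\zeta_{m} A = A$, so $mA = 0$
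by Lemma~\ref{lem:kernel}, and then $A = 0$. Thus $Q = P$, which says that
$\zeta_{m} B = B$.
\end{proof}

\subsection{The classification}

\subsubsection{Two odd primes}

\begin{proposition}
\label{prop:odd}
If $p$ and $q$ are distinct odd primes, then $\cC_{p,q}$ has no exceptional
torsion point.
\end{proposition}

\begin{proof}
Suppose that $P$ is one. If its order is prime to $pq$, then $-P \in \cC$ by
Proposition~\ref{prop:homothety}, and the relation $P + (-P) = \infty + \infty$
contradicts Lemma~\ref{lem:rigid}(1).

By symmetry, we may thus assume that $P_{p} \ne 0$. By
Proposition~\ref{prop:key}, $P - P_{p}$ is fixed by $\zeta_{q}$. It is therefore
killed by $q$, so it equals $P_{q}$. Lemma~\ref{lem:small} is used next to see
that $P_{q} \ne 0$: otherwise $P = P_{p}$, and Proposition~\ref{prop:order}
would give $pP = 0$. A second application of Proposition~\ref{prop:key} now
shows that $\zeta_{p}$ fixes $P - P_{q} = P_{p}$. Hence
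$(1-\zeta_{p})(1-\zeta_{q})$ kills $P = P_{p} + P_{q}$, contrary to
Lemma~\ref{lem:rigid}(3).
\end{proof}

\subsubsection{Hyperelliptic curves}

\begin{proposition}
\label{prop:hyp}
If $d \ge 7$ is odd, then $\cC_{2,d}$ has no exceptional torsion point. The
exceptional torsion points of $\cC_{2,5}$ are as described in
Theorem~\textup{\ref{thm:main}(2)}.
\end{proposition}

\begin{proof}
Let $d \ge 5$ be odd, and let $P$ be an exceptional torsion point of
$\cC_{2,d}$. We first show that $dP = 0$.

Proposition~\ref{prop:order} gives $2P_{2} = 0$, so $\zeta_{2} = -1$ fixes
$P_{2}$. If $P_{2} \ne 0$, then $\zeta_{d}$ fixes $P - P_{2}$ by
Proposition~\ref{prop:key}, so $(1-\zeta_{2})(1-\zeta_{d})P = 0$. This
contradicts Lemma~\ref{lem:rigid}(3). Hence $P_{2} = 0$, and the order of $P$
divides $\lcm(3,d)$.

Suppose that $dP \ne 0$. Then $3 \nmid d$ and $P = P_{3} + B$, where $P_{3}$ has
order $3$ and $dB = 0$. Apply Proposition~\ref{prop:homothety} with
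$c \equiv 1 \pmod{2d}$ and $c \equiv -1 \pmod{3}$. It shows that
$Q = -P_{3} + B$ lies on $\cC$. Note that $Q \ne P$ and $3Q = 3P$.

\smallskip
\noindent\textbf{Case A: $d \ge 7$.}
The differential $(x - x(P))^{2} \omega$ is holomorphic by \eqref{eq:basis}, and
it vanishes to order exactly $2$ at $P$. This contradicts
Lemma~\ref{lem:residue}.

\smallskip
\noindent\textbf{Case B: $d = 5$.}
No function regular away from $\infty$ has a pole of order $3$, so $B \ne 0$.
Choose $h \in G_{E}$ acting nontrivially on $\mu_{3}$. After replacing $h$ by
$h^{5^{r}}$, we may assume by Lemma~\ref{lem:unipotent} that $hB = B$. Then
$hP + hQ = 2B = P + Q$, and this sum is nonzero. Lemma~\ref{lem:rigid}(1) gives
$hP \in \{P, Q\}$, so $hP_{3} = \pm P_{3}$. Now $\cJ[3]$ is a one-dimensional
vector space over $\bZ[\zeta_{5}]/(3) \simeq \mathbf{F}_{81}$, and $h$ acts on
it linearly. So $h$ acts on all of $\cJ[3]$ as $\pm 1$. By the Weil pairing it
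fixes $\mu_{3}$, a contradiction.

\smallskip
Thus $dP = 0$. Lemma~\ref{lem:small} now shows that there are no exceptional
torsion points for $d \ge 7$. For $d = 5$, it shows that they are exactly the
points with $x^{5} = 4$ and $y^{2} = 5$, and that they are killed by $5$.

These points form one $Z$-orbit, so it is enough to find the exact order of the
real point $P = (\sqrt[5]{4}, \sqrt{5})$. Put
$D = (\zeta_{5} - \zeta_{5}^{-1})^{3} P$. Up to units of $\bZ[\zeta_{5}]$, we
have $\zeta_{5} - \zeta_{5}^{-1} = 1 - \zeta_{5}$ and $(1-\zeta_{5})^{4} = 5$.
Hence $D \in \cJ[1 - \zeta_{5}]$. By Lemma~\ref{lem:kernel}, this group is
generated by the real points $(0, \pm 1)$, so complex conjugation fixes $D$. But
complex conjugation fixes $P$ and inverts $\zeta_{5}$, so it sends $D$ to $-D$.
As $5D = 0$, we get $D = 0$, that is, $(1-\zeta_{5})^{3} P = 0$. Finally,
$(1-\zeta_{5})^{2} P = 0$ would mean $\zeta_{5} P + \zeta_{5}^{-1} P = 2P$,
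which Lemma~\ref{lem:rigid}(2) forbids.
\end{proof}

\subsubsection{Three remaining curves}

\begin{lemma}
\label{lem:flex}
Suppose that $(n,d)$ is $(4,3)$, $(8,3)$ or $(4,5)$, and that $P$ is an
exceptional torsion point with $P_{d} \ne 0$. Then $x(P)^{d}$ equals $8$, $16/5$
or $-16$, respectively.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:order} gives $dP_{d} = 0$, and Proposition~\ref{prop:key}
shows that $\zeta_{n}$ fixes $P - P_{d}$. Hence $dP = d\,\zeta_{n} P$, while
$\zeta_{n} P \ne P$.

Let $t(x,y)$ be a linear polynomial defining the tangent line at $P$. The pole
order of $t^{(d-1)/2}$ at $\infty$ is at most $4$, $8$ or $10$ in the three
cases, and $2g - 2$ is $4$, $12$ or $10$. So $t^{(d-1)/2} \omega$ is
holomorphic. By Lemma~\ref{lem:residue}, $t$ cannot vanish to order exactly $2$
at $P$. Thus $P$ is a flex: $y''(P) = 0$, where derivatives are taken with
respect to $x$. The logarithmic derivative of $n y^{n-1} y' = d x^{d-1}$ gives
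\[
\frac{y''}{y'} = \frac{d-1}{x} - \frac{(n-1)\, d\, x^{d-1}}{n (x^{d} + 1)}
= \frac{n(d-1) - (n-d) x^{d}}{n x (x^{d} + 1)}.
\]
Therefore $x(P)^{d} = n(d-1)/(n-d)$.
\end{proof}

Whenever $n' \mid n$ and $d' \mid d$ with $n', d' \ge 2$, there is a quotient map
\begin{equation}
\label{eq:quotient}
\cC_{n,d} \to \cC_{n',d'}, \qquad (x,y) \mapsto (x^{d/d'}, y^{n/n'}).
\end{equation}
It sends $\infty$ to $\infty$, so it extends to a homomorphism of jacobians. The
image of an exceptional torsion point $P$ is therefore an exceptional torsion
point whose order divides that of $P$.

\begin{proposition}
\label{prop:remaining}
The exceptional torsion points of $\cC_{4,3}$ are as described in
Theorem~\textup{\ref{thm:main}(3)}. The curves $\cC_{8,3}$ and $\cC_{4,5}$ have
none.
\end{proposition}

\begin{proof}
\textbf{Case A: $(n,d) = (4,3)$.}
Let $P$ be an exceptional torsion point. Then $12P = 0$ by
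Proposition~\ref{prop:order} and $4P \ne 0$ by Lemma~\ref{lem:small}, so
$P_{3} \ne 0$. Lemma~\ref{lem:flex} gives $x(P)^{3} = 8$, and so $y(P)^{4} = 9$.
Hence $P$ lies in the $Z$-orbit of $(2, \sqrt{3})$.

Conversely, let $P = (2, \sqrt{3})$ and $W = (-1, 0)$. The identity
\[
(x+1)^{4} - 9(x^{3} + 1) = (x+1)(x-2)^{3}
\]
shows that $x + 1 - \sqrt{3}\, y$ has divisor $3P + W - 4\infty$. Thus
$3P = -W$ in $\cJ$, and $12P = 0$. By \eqref{eq:norm} we have
$(1-\zeta_{3})^{2} = -3\zeta_{3}$, so $(1-\zeta_{3})^{2} P = \zeta_{3} W$. This
element is nonzero and is killed by $1 - \zeta_{4}$. Also
$(1-\zeta_{4})(1-\zeta_{3}) P \ne 0$ by Lemma~\ref{lem:rigid}(3). So $P$, and
with it every point of its orbit, has exact order
$(1-\zeta_{4})(1-\zeta_{3})^{2}$.

\smallskip
\noindent\textbf{Case B: $(n,d) = (8,3)$ or $(4,5)$.}
The map $(x,y) \mapsto (x, y^{2})$ takes an exceptional torsion point $P$ to an
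exceptional torsion point of $\cC_{4,3}$ or $\cC_{2,5}$, respectively. By Case~A
and Proposition~\ref{prop:hyp}, the image has order divisible by $d$, and
$x(P)^{d}$ equals $8$ or $4$, respectively. In particular $P_{d} \ne 0$, and
these values contradict Lemma~\ref{lem:flex}.
\end{proof}

\subsubsection{Proof of the main theorem}

\MainTheorem*

\begin{proof}
By the isomorphism $\cC_{n,d} \simeq \cC_{d,n}$, we may assume that $d$ is odd.
Suppose that $\cC_{n,d}$ has an exceptional torsion point. Then so does each of
the quotients \eqref{eq:quotient}. By Proposition~\ref{prop:odd}, $n$ has no odd
prime factor, so it is a power of $2$. Proposition~\ref{prop:hyp} then gives
$d \in \{3, 5\}$. By Proposition~\ref{prop:remaining}, $8 \nmid n$ if $d = 3$,
and $4 \nmid n$ if $d = 5$.

Only the pairs $(2,3)$, $(2,5)$ and $(4,3)$ are left. In the first case
$\cC = \cJ$ has infinitely many torsion points, of which finitely many are
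cusps. The other two cases were settled in Propositions~\ref{prop:hyp}
and~\ref{prop:remaining}.
\end{proof}

\end{document}
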